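\documentclass{IEEEtran}

\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Bern}{Bern}
\newcommand{\E}{\mathbb{E}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}

\begin{document}

\title{Interaction Improves Distributed Nonparametric Estimation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two terminals, each holding one $d$-dimensional half of an unlimited supply of samples from a $\beta$-H\"older density, who may spend $k$ bits to estimate the density at one point.
Liu found the minimax mean square risk to be of order $(k/\log k)^{-\frac{2\beta}{d+2\beta}}$ with a single message and $k^{-\frac{2\beta}{d+2\beta}}$ with interaction, where $O(\log^*k)$ rounds suffice.
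We give a short, self-contained proof of all these statements.
The upper bound comes from a deterministic protocol, analyzed by one union bound, in which one terminal spells out sample indices and the other says when to stop.
The lower bound comes from an identity for the exchanged information and the triangle inequality for four unit vectors.
We also make explicit a bound on the marginal densities that the original proof uses, and show that it cannot be omitted.
\end{abstract}

\section{Introduction}
In Yao's model of communication \cite{yao}, Alice and Bob hold separate inputs and are charged for the bits they exchange.
In its statistical version, the inputs are the two components of i.i.d.\ samples $(X_l,Y_l)$, and the aim is to learn a feature of the joint distribution.
For the correlation of unbiased bits or of Gaussians, Hadar, Liu, Polyanskiy and Shayevitz \cite{hlps} showed that a single message attains the minimax risk asymptotically.

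Liu \cite{liu} discovered that pointwise density estimation behaves differently: a small number of rounds saves a logarithmic factor in communication.
His proof reduces both directions to problems about a pair of heavily biased bits.
The upper bound is then obtained from random codebooks, an estimator built on score functions, and expansions of the mutual information in each round \cite[Sections~IV--VI, Appendix~A]{liu}.
The interactive lower bound requires a data processing constant, which is estimated by implicitly differentiating a matrix scaling twice and treating three parameter regions \cite[Appendix~B]{liu}.
In this paper we keep the reductions and replace both computations.

For the upper bound, Bob only needs the indices at which both samples fall near the given point.
Alice reveals longer and longer prefixes of her candidate indices, and abandons a candidate once Bob reports that none of his begins that way.
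Wrong candidates disappear so quickly that the average cost per candidate is constant.
Bob ends up with the exact value of an ordinary kernel estimator.
The protocol needs neither common randomness nor knowledge of the marginals.

For the lower bound, a protocol run on one pair of bits has just four transcript distributions.
Lemma~\ref{lem_id} lets us bound the information useful for testing by the Hellinger distances among them.
The information spent controls two of these distances, and the cut-and-paste property controls the rest.
Apart from Taylor's theorem and textbook facts of probability and information theory, the proofs of the main theorems use no outside results.

{\bf Related work. }
The rates, the reductions to biased bits, the two test densities, the one-way protocol, and the use of refinement on a tower schedule for this problem are all from \cite{liu}.
Our one-way converse is a condensed form of the $\chi^2$ argument given there.

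Our interactive protocol belongs to the line of work on sparse set disjointness.
H{\aa}stad and Wigderson \cite{hw} achieved a constant cost per element, Sa\u{g}lam and Tardos \cite{st} did so in $\log^*$ rounds, and Brody et al.\ \cite{brody1} treated the recovery of the whole intersection.
Comparing strings in installments of rapidly growing length is a known device for equality testing \cite{brody2}.
The set protocols just cited use randomness to handle worst-case inputs. Our sets are already random, so the indices can serve as their own hash values.

Bounding a testing divergence by exchanged information is due to \cite{xk,hlps}.
The corresponding data processing constant was introduced in \cite{lcv}.
Its tensorization, which we reprove, is the standard argument of \cite{kaspi,br,lcv}.
The Hellinger cut-and-paste method is that of Bar-Yossef, Jayram, Kumar and Sivakumar \cite{bjks}.
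It has been applied to inference by terminals holding independent samples, for example in \cite{bgmnw,kj}.
What we add is the observation that, through Lemma~\ref{lem_id}, it also gives the correct order of the constant for correlated biased bits.

{\bf Organization of the paper. }
Section~\ref{sec_prelim} collects the tools and Section~\ref{sec_main} states the results.
Sections~\ref{sec_bern} and~\ref{sec_upper} prove the upper bounds, first for bits and then for densities.
Sections~\ref{sec_info} and~\ref{sec_lower} do the same for the lower bounds.
The appendix, which the proofs do not use, concerns the assumption on the marginals.

\section{Preliminaries}\label{sec_prelim}
\subsection{Notation}
Logarithms are natural.
We write $X_i^j:=(X_i,\dots,X_j)$ and $X^j:=X_1^j$, and boldface stands for a whole sequence.
Put
\begin{align}
t_0:=1,\quad t_i:=2^{t_{i-1}},\quad \log^*x:=\min\{i\colon t_i\ge x\}.
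\end{align}
For distributions $P,Q$ on a finite set and an event $\mathcal{E}$, we use the standard inequalities \cite[Section~2.4]{tsybakov}
\begin{align}
\|\sqrt{P}-\sqrt{Q}\|^2\le D(P\|Q)&\le \E_Q[(P/Q-1)^2],
\label{e_div}
\\
|P(\mathcal{E})-Q(\mathcal{E})|&\le\sqrt{D(P\|Q)/2},
\label{e_pinsker}
\end{align}
where $D$ is the KL divergence and $\|\cdot\|$ is the Euclidean norm.

\subsection{Smooth Densities}
Let $\beta>0$ and $\nu:=\lceil\beta\rceil$.
For a function $F$ on $[0,1]^{2d}$, let $\|F\|_\beta$ be the least $L$ such that all partial derivatives of order $\nu-1$ are H\"older with exponent $\beta-\nu+1$ and constant $L$.
Let $x_0=y_0$ be the center of $[0,1]^d$, and $z_0:=(x_0,y_0)$.
If $\|F\|_\beta\le L$, the Taylor polynomial $G$ of degree $\nu-1$ at $z_0$ satisfies
\begin{align}
|F(z)-G(z)|\le C_{d,\beta}L\|z-z_0\|^\beta,\quad z\in[0,1]^{2d}.
\label{e_taylor}
\end{align}
If $F$ is also the restriction of a probability density, then \eqref{e_taylor} bounds the $L^1$ norm of $G$ on the cube.
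All norms on polynomials of degree less than $\nu$ are equivalent, so
\begin{align}
F\le B_0 \textrm{ on }[0,1]^{2d},\quad B_0=B_0(d,\beta,L).
\label{e_B0}
\end{align}

\subsection{Testing Against Independence}
Let $X,Y,U$ take finitely many values, and let $W_{xy}(u)$ be the probability of $U=u$ given $(X,Y)=(x,y)$.
Write $P$ for the joint law.
Write $Q$ for the law obtained by keeping $W$ and replacing $P_{XY}$ with $P_X\times P_Y$.
Entropies and mutual informations are always computed under $P$.

\begin{defn}
$U$ is \emph{rectangular} if $W_{xy}(u)=f_u(x)g_u(y)$ for some nonnegative functions $f_u,g_u$.
It is \emph{one-way} if we can take $g_u\equiv1$.
\end{defn}

Transcripts of protocols are the basic example.
The first inequality below is known \cite{xk,hlps}; one identity gives both.

\begin{lem}\label{lem_id}
If $U$ is rectangular, then
\begin{align}
D(P_{UY}\|Q_{UY})&\le I(U;X)-I(U;X|Y)
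\label{e_left}
\\
&\le D(P_{UX}\|Q_{UX})+D(P_{UY}\|Q_{UY}).
\label{e_right}
\end{align}
\end{lem}
\begin{proof}
We have $Q(u|x)=f_u(x)\E[g_u(Y)]$, $Q(u|y)=\E[f_u(X)]g_u(y)$ and $Q(u)=\E[f_u(X)]\E[g_u(Y)]$.
Hence $W_{xy}(u)=Q(u|x)Q(u|y)/Q(u)$, and
\begin{align*}
&I(U;X)-I(U;X|Y)
=\E_P\log\frac{P(U|X)P(U|Y)}{P(U)W_{XY}(U)}
\\
&\quad=D(P_{UX}\|Q_{UX})+D(P_{UY}\|Q_{UY})-D(P_U\|Q_U).
\end{align*}
Now use $0\le D(P_U\|Q_U)\le D(P_{UX}\|Q_{UX})$.
\end{proof}

\section{Problem Setup and Main Results}\label{sec_main}
\begin{defn}
For an integer $d\ge1$ and real numbers $\beta,L>0$, $A\in[0,1)$ and $B\ge1$, let $\mathcal{H}$ consist of the probability densities $p_{XY}$ on $\mathbb{R}^d\times\mathbb{R}^d$ with $\|p_{XY}\|_\beta\le L$ whose marginals satisfy $A\le p_X,p_Y\le B$ on $[0,1]^d$.
\end{defn}

The communication model is that of \cite{liu}:
\begin{itemize}
\item The pairs $(X_l,Y_l)$, $l=1,2,\dots$, are i.i.d.\ with an unknown density in $\mathcal{H}$. Alice has ${\bf X}$, Bob has ${\bf Y}$, and they share unlimited randomness independent of the data.
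\item They send $r$ messages in turn, Alice first. Each is a word of a prefix code, determined by the sender's samples, the shared randomness and the earlier messages.
\item The transcript $\Pi$ must have expected length at most $k$ bits under every density in $\mathcal{H}$.
\item At the end, Bob outputs a number $\hat p$.
\end{itemize}
The minimax risk is
\begin{align}
R(k):=\inf_{\Pi,\hat p}\,\sup_{p_{XY}\in\mathcal{H}}\E[|\hat p-p_{XY}(z_0)|^2].
\end{align}
From now on $k$ is large, and implicit constants depend only on $d,\beta,L,B$.

\begin{thm}[Liu \cite{liu}]\label{thm_one}
For one-way protocols ($r=1$),
\begin{align}
R(k)=\Theta\Big((k/\log k)^{-\frac{2\beta}{d+2\beta}}\Big).
\end{align}
\end{thm}

\begin{thm}[Liu \cite{liu}]\label{thm_int}
For interactive protocols ($r$ unrestricted),
\begin{align}
R(k)=\Theta\Big(k^{-\frac{2\beta}{d+2\beta}}\Big),
\end{align}
and this rate is attained with $r\le2\log^*k$.
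\end{thm}

\begin{rem}\label{rem_B}
The bound $B$ is not displayed in \cite[Definition~3]{liu}, but the proof there relies on it: \cite[Section~VII-A]{liu} bounds the marginal probability of a cube of side $h$ by $O(h^d)$.
For densities supported on $[0,1]^{2d}$ the bound is automatic, with $B=B_0$ from \eqref{e_B0}.
Our lower bounds use only densities supported there, with uniform marginals.
So both theorems hold for that class with no additional hypothesis.
If mass outside the cube is allowed and no bound is imposed, the theorems are false in general; see the appendix.
\end{rem}

\section{Estimation of Biased Bernoulli Distributions}\label{sec_bern}
In this section $X$ and $Y$ are bits.
Fix $K\ge4$ and integers $b\ge2$, $N\ge1$. Put $m:=4^b$, and assume
\begin{align}
P_X(1),P_Y(1)\le\frac Km,\qquad \theta:=P_{XY}(1,1)\le\frac{K^2}{m^2}.
\label{e_sparse}
\end{align}
The following protocol estimates $\theta$.

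\noindent{\bf Initialization. }
Take $N$ blocks of $m$ samples, to be processed in parallel.
Within a block, index the samples by the words in $\{0,1,2,3\}^b$, and let
\begin{align}
\mathcal{S}:=\{v\colon X_v=1\},\qquad \mathcal{T}:=\{v\colon Y_v=1\}.
\end{align}
Alice makes a list of the words in $\mathcal{S}$.
Her first message for the block starts with $|\mathcal{S}|$ in unary, which takes $|\mathcal{S}|+1$ bits.

\noindent{\bf Iterations. }
Let $s:=\log^*b$.
In stage $i=1,\dots,s$, Alice sends the first $\min\{t_i,b\}$ letters of each word on her list.
If $i<s$, Bob answers each prefix with one bit, saying whether some word of $\mathcal{T}$ begins with it.
Alice deletes the words for which the answer is no.

\noindent{\bf Estimator. }
Words of $\mathcal{S}\cap\mathcal{T}$ are never deleted, and in stage $s$ the remaining words are sent in full.
Bob therefore learns $\mathcal{S}\cap\mathcal{T}$.
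His estimate $\hat\theta$ is the sum of $|\mathcal{S}\cap\mathcal{T}|$ over the blocks, divided by $Nm$.

In the \emph{one-way version}, Alice sends the full words at once.

\begin{thm}\label{thm_bern}
Under \eqref{e_sparse}, $\E[\hat\theta]=\theta$ and $\var(\hat\theta)\le K^2/(Nm^3)$.
The interactive protocol has $2s-1$ rounds and expected length at most $8K^2N+2s$.
The one-way version has expected length at most $2K^2bN+1$.
\end{thm}
\begin{proof}
The first two claims hold because $Nm\hat\theta$ is binomial with parameters $Nm$ and $\theta$.

Fix a block, and let $n_i$ be the length of Alice's list at the start of stage $i$.
For $i\ge2$, each word $v$ on this list shares its first $t_{i-1}$ letters with some $v'\in\mathcal{T}$.
There are $m^24^{-t_{i-1}}=m^2/t_i^2$ ordered pairs of words sharing their first $t_{i-1}$ letters.
Each lies in $\mathcal{S}\times\mathcal{T}$ with probability at most $K^2/m^2$, by independence if $v\neq v'$ and by the bound on $\theta$ if $v=v'$.
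Thus
\begin{align}
\E[n_i]\le K^2/t_i^2.
\end{align}
This also holds for $i=1$, since $\E[n_1]\le K\le K^2/4$.
Stage $i$ takes at most $(2t_i+1)n_i\le3t_in_i$ bits, and $t_i\ge2^i$.
The expected cost of a block is therefore at most
\begin{align}
K+1+3K^2\sum_{i\ge1}t_i^{-1}\le4K^2.
\end{align}
In the one-way version it is at most $K+1+2bK\le K^2b$.
Both terminals know the list lengths, so they can parse each message.
To obtain a fixed prefix code, precede each bit by a $1$ and end each round with a $0$.
This doubles the length and adds one bit per round.
\end{proof}

\section{Density Estimation Upper Bounds}\label{sec_upper}
We treat the two settings together by putting
\begin{align}
\kappa:=\begin{cases}
k/\log k&\textrm{in the one-way case},\\
k&\textrm{in the interactive case}.
\end{cases}
\label{e_kappa}
\end{align}
Let $m=4^b$ be the largest power of $4$ not exceeding $\kappa^{\frac{d}{d+2\beta}}$, and let $h:=m^{-1/d}/\nu$.
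For $j=1,\dots,\nu$, let $\mathcal{A}_j\subseteq[0,1]^d$ be the cube of side $jh$ centered at $x_0$.
Its volume is at most $1/m$.
Hence the bits $1\{X\in\mathcal{A}_j\}$ and $1\{Y\in\mathcal{A}_j\}$ satisfy \eqref{e_sparse} with $K:=\max\{4,B,\sqrt{B_0}\}$.

Run the $\nu$ protocols of Theorem~\ref{thm_bern} in parallel, with $N:=\lfloor\kappa/(16\nu K^2)\rfloor$, to get estimates $\hat\theta_j$ of $P_{XY}(\mathcal{A}_j\times\mathcal{A}_j)$.
Since $b\le\log k$, there are at most $2\log^*k$ rounds, and in either setting the expected length is at most $k/2+2\nu\log^*k\le k$.
Bob outputs the classical Richardson extrapolation
\begin{align}
\hat p:=\sum_{j=1}^\nu c_j\frac{\hat\theta_j}{(jh)^{2d}},\qquad c_j:=(-1)^{j-1}\binom{\nu}{j}.
\end{align}
With $Z$ uniform on $[-\frac12,\frac12]^{2d}$, we have
\begin{align}
\E[\hat p]=\E\Big[\sum_{j=1}^\nu c_j\,p_{XY}(z_0+jhZ)\Big].
\end{align}
The $\nu$-th finite difference of a polynomial of degree less than $\nu$ vanishes.
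So the Taylor polynomial $G$ of $p_{XY}$ satisfies $\sum_jc_jG(z_0+jhZ)=G(z_0)=p_{XY}(z_0)$, and by \eqref{e_taylor} the bias of $\hat p$ is $O(h^\beta)$.
Its variance is $O(h^{-4d}/(Nm^3))=O(m/N)$.
The risk is therefore
\begin{align}
O\big(m^{-2\beta/d}+m/N\big)=O\big(\kappa^{-\frac{2\beta}{d+2\beta}}\big),
\end{align}
which gives the upper bounds in Theorems~\ref{thm_one} and~\ref{thm_int}.

\section{Bounds on Information Exchanges}\label{sec_info}
In this section $X$ and $Y$ are again bits.
For $0<p\le\frac18$ and $0\le\delta\le1$, let $Q_{XY}:=\Bern(p)\times\Bern(p)$ and
\begin{align}
P_{XY}(x,y):=Q_{XY}(x,y)\,[1+\delta(x-p)(y-p)].
\label{e_P}
\end{align}
The two laws have the same marginals.
Define
\begin{align}
\eta:=\begin{cases}
3\delta^2p/\log(1/p)&\textrm{in the one-way case},\\
128\,\delta^2p&\textrm{in the general case}.
\end{cases}
\label{e_eta}
\end{align}

\subsection{One Pair of Bits}
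The next lemma takes the place of \cite[Theorems~5 and~6]{liu}.

\begin{lem}\label{lem_single}
If $(X,Y)$ has the law \eqref{e_P} and $U$ is rectangular, then
\begin{align}
I(U;X)-I(U;X|Y)\le\eta\,[I(U;X|Y)+I(U;Y|X)].
\label{e_single}
\end{align}
\end{lem}
\begin{proof}
Let $J$ be the left side, and let $\mu(u):=Q(X=1|U=u)$.
Under $Q$, the bits remain independent given $U$.
Hence $\mu(u)=Q(X=1|u,y)$, and $P(u,y)/Q(u,y)=1+\delta(\mu(u)-p)(y-p)$.
By \eqref{e_div} and $\var(Y)\le p$,
\begin{align}
D(P_{UY}\|Q_{UY})\le\delta^2p\max_y\E_Q[(\mu(U)-p)^2|Y=y].
\label{e_chi}
\end{align}

\emph{General case.}
Consider the four unit vectors $w_{xy}:=\sqrt{W_{xy}}$, and put $\sigma:=\|w_{10}-w_{00}\|$ and $\tau:=\|w_{01}-w_{00}\|$.
Rectangularity gives $\langle w_{11},w_{00}\rangle=\langle w_{10},w_{01}\rangle$, which is the cut-and-paste property \cite{bjks}.
So
\begin{align}
\|w_{11}-w_{00}\|=\|w_{10}-w_{01}\|\le\sigma+\tau,
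\end{align}
and any two of the four vectors are within distance $2(\sigma+\tau)$.
By Bayes' rule,
\begin{align}
&\E_Q[(\mu(U)-p)^2|Y=y]
\nonumber\\
&\quad=\sum_u\frac{p^2(1-p)^2(W_{1y}(u)-W_{0y}(u))^2}{pW_{1y}(u)+(1-p)W_{0y}(u)}
\\
&\quad\le2p\|w_{1y}-w_{0y}\|^2\le16p(\sigma^2+\tau^2).
\end{align}
Here terms with zero denominator are omitted, and we used that the denominator is at least $\frac p2(w_{1y}(u)+w_{0y}(u))^2$.
The same estimates hold with $X$ and $Y$ exchanged, so \eqref{e_right} and \eqref{e_chi} give
\begin{align}
J\le32\,\delta^2p^2(\sigma^2+\tau^2).
\label{e_J}
\end{align}
On the other hand, $P_{XY}(1,0)$ and $P_{XY}(0,0)$ are both at least $p/2$.
With $\bar w:=\sqrt{P_{U|Y=0}}$, \eqref{e_div} yields
\begin{align}
I(U;X|Y)&\ge\sum_xP_{XY}(x,0)D(W_{x0}\|P_{U|Y=0})
\\
&\ge\frac p2\big(\|w_{10}-\bar w\|^2+\|w_{00}-\bar w\|^2\big)\ge\frac{p\sigma^2}4.
\end{align}
Likewise $I(U;Y|X)\ge p\tau^2/4$.
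Substituting into \eqref{e_J} proves \eqref{e_single}.

\emph{One-way case.}
The function $z\mapsto D(\Bern(z)\|\Bern(p))$ and its derivative vanish at $p$, and its second derivative is at least $1/z$.
Since $p+t(z-p)\le p+t$ for $t\ge0$, Taylor's formula gives the following weak form of the refined Pinsker inequality of \cite{ow}:
\begin{align}
D(\Bern(z)\|\Bern(p))\ge(z-p)^2\int_0^1\frac{1-t}{p+t}\,{\rm d}t.
\label{e_ow}
\end{align}
The integral is at least $\log\frac1p-1\ge\frac12\log\frac1p$.
Now $P_{UX}=Q_{UX}$, and $U$ is independent of $Y$ under $Q$.
Averaging \eqref{e_ow} at $z=\mu(U)$ and using \eqref{e_right} and \eqref{e_chi}, we get
\begin{align}
J\le\delta^2p\,\E[(\mu(U)-p)^2]\le\frac{2\delta^2p}{\log(1/p)}I(U;X).
\label{e_J1}
\end{align}
In particular $J\le I(U;X)/8$, that is, $I(U;X)\le\frac87I(U;X|Y)$.
Substituting this into \eqref{e_J1} proves \eqref{e_single}.
\end{proof}

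\subsection{Many Pairs of Bits}
\begin{thm}\label{thm_test}
Let $({\bf X},{\bf Y})$ consist of $n$ i.i.d.\ pairs with the law \eqref{e_P}, and let $\Pi$ be rectangular with respect to $({\bf X},{\bf Y})$. Then
\begin{align}
D(P_{\Pi{\bf Y}}\|Q_{\Pi{\bf Y}})\le2\eta H(\Pi),
\end{align}
where $\eta$ takes its one-way value if $\Pi$ is one-way.
\end{thm}
\begin{proof}
Put $U_l:=(\Pi,X^{l-1},Y_{l+1}^n)$.
Since the pairs are independent, the probability of $U_l=(\pi,x^{l-1},y_{l+1}^n)$ given $(x_l,y_l)$ is
\begin{align*}
P(x^{l-1})P(y_{l+1}^n)&\cdot\E[f_\pi(x^l,X_{l+1}^n)\,|\,y_{l+1}^n]
\\
&\cdot\E[g_\pi(Y^{l-1},y_l^n)\,|\,x^{l-1}].
\end{align*}
So $U_l$ is rectangular with respect to $(X_l,Y_l)$, and it is one-way if $\Pi$ is.
The chain rule and the independence of the pairs give
\begin{align*}
I(\Pi;{\bf X})&=\sum_lI(\Pi,X^{l-1};X_l)\le\sum_lI(U_l;X_l),
\\
I(\Pi;{\bf X}|{\bf Y})&=\sum_lI(U_l,Y^{l-1};X_l|Y_l)\ge\sum_lI(U_l;X_l|Y_l),
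\\
I(\Pi;{\bf Y}|{\bf X})&=\sum_lI(U_l,X_{l+1}^n;Y_l|X_l)\ge\sum_lI(U_l;Y_l|X_l),
\end{align*}
where the last line expands ${\bf Y}$ in reverse order.
By \eqref{e_left} and Lemma~\ref{lem_single},
\begin{align*}
D(P_{\Pi{\bf Y}}\|Q_{\Pi{\bf Y}})&\le\sum_l[I(U_l;X_l)-I(U_l;X_l|Y_l)]
\\
&\le\eta\,[I(\Pi;{\bf X}|{\bf Y})+I(\Pi;{\bf Y}|{\bf X})],
\end{align*}
and each of the last two informations is at most $H(\Pi)$.
\end{proof}

\section{Density Estimation Lower Bounds}\label{sec_lower}
\subsection{Two Densities}\label{sec_two}
We use the construction of \cite[Section~VIII-B]{liu}.
Fix a smooth $\varphi\colon\mathbb{R}^d\to[0,1]$ supported in $(-\frac12,\frac12)^d$ with $\varphi(0)=1$.
For small $h>0$, put
\begin{align}
\varphi_h(x):=\varphi\Big(\frac{x-x_0}h\Big),\quad p:=\int\varphi_h,\quad\delta:=ch^\beta.
\end{align}
Then $p=\Theta(h^d)$, and $p\le\frac18$ and $\delta\le1$ once $h$ is small.
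On $[0,1]^{2d}$ consider the densities $q_{XY}\equiv1$ and
\begin{align}
p_{XY}(x,y):=1+\delta(\varphi_h(x)-p)(\varphi_h(y)-p).
\end{align}
Both have uniform marginals.
By scaling, $\|p_{XY}\|_\beta=O(\delta h^{-\beta})$, so both lie in $\mathcal{H}$ for a small constant $c=c(d,\beta,L)>0$.
Also $p_{XY}(z_0)\ge1+\delta/2$.

These densities can be generated from hidden bits $(\uX,\uY)$.
Draw $X\in[0,1]^d$ with density $\varphi_h/p$ if $\uX=1$, and with density $(1-\varphi_h)/(1-p)$ if $\uX=0$.
Independently, draw $Y$ from $\uY$ by the same rule.
Summing over the four values of the bits shows that the law \eqref{e_P} produces $p_{XY}$, while $\Bern(p)\times\Bern(p)$ produces $q_{XY}$.
We write $P$ and $Q$ for these two hypotheses.

\subsection{Lower Bounding the Risk}
Take any protocol with expected length at most $k$ and risk at most $R$ under both hypotheses.
Cut it off after $\ell:=\lceil8k\rceil$ bits, and let $\Pi$ now denote the truncated transcript.
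Bob sets $V:=1$ if the protocol has finished and $\hat p\ge1+\delta/4$, and $V:=0$ otherwise.
By Markov's inequality,
\begin{align}
Q(V=1)\le\frac{16R}{\delta^2},\qquad P(V=0)\le\frac18+\frac{16R}{\delta^2}.
\label{e_markov}
\end{align}
We claim that every test using at most $\ell$ bits satisfies
\begin{align}
P(V=1)-Q(V=1)\le\sqrt{10\eta k}.
\label{e_claim}
\end{align}

By averaging, it suffices to prove \eqref{e_claim} with the shared randomness fixed.
The test is then described by finitely many binary functions of ${\bf X}$ alone or of ${\bf Y}$ alone: the next bit after each partial transcript, and Bob's decision after each complete one.
Each agrees with a function of finitely many samples outside an event of arbitrarily small probability.
That probability is the same under $P$ and $Q$, because the marginals agree.
We may therefore assume that the test reads only $n<\infty$ samples.

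The event $\{\Pi=\pi,V=v\}$ is a product of a set of values of ${\bf X}$ and a set of values of ${\bf Y}$.
Given hidden bits $(\underline{\bf x},\underline{\bf y})$, its probability thus has the form $f_\pi(\underline{\bf x})g_{\pi,v}(\underline{\bf y})$, with the same factors under both hypotheses.
Hence $\Pi$ is rectangular with respect to the hidden bits (one-way if $r=1$), and the law of $V$ given $(\Pi,\underline{\bf Y})$ is the same under $P$ and $Q$.
By data processing, \eqref{e_pinsker} and Theorem~\ref{thm_test}, the left side of \eqref{e_claim} is at most $\sqrt{\eta H(\Pi)}$.
Since $H(\Pi)\le(\ell+1)\log2\le10k$, the claim follows.

By \eqref{e_eta}, $\eta=O(h^{d+2\beta}/\log(1/h))$ in the one-way case and $\eta=O(h^{d+2\beta})$ in the interactive case.
Choose $h:=c'\kappa^{-\frac1{d+2\beta}}$, with $\kappa$ as in \eqref{e_kappa} and $c'\in(0,1]$ a constant.
Then $\log(1/h)\ge\frac{\log k}{2(d+2\beta)}$, so in both cases $\eta k\le\frac1{40}$ if $c'$ is small enough.
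Now \eqref{e_markov} and \eqref{e_claim} give $\frac78-32R/\delta^2\le\frac12$, and so
\begin{align}
R\ge\frac{\delta^2}{100}=\Omega\big(\kappa^{-\frac{2\beta}{d+2\beta}}\big).
\end{align}
This completes the proofs of Theorems~\ref{thm_one} and~\ref{thm_int}.

\appendix[The Marginal Bound Cannot Be Omitted]
We justify the last assertion of Remark~\ref{rem_B}.
If $B=\infty$, then even with interaction
\begin{align}
R(k)=\Omega\big(k^{-\frac{2\beta}{2d+\beta}}\big),
\label{e_unbounded}
\end{align}
with a constant that may also depend on $A$.
For $\beta<d$, this exceeds the rates of both theorems by a power of $k$.

We use the disjointness bound \cite{ks,razborov}.
Suppose that a protocol with shared randomness finds $|\mathcal{S}\cap\mathcal{T}|$ with error probability at most $\frac13$, for all $\mathcal{S},\mathcal{T}\subseteq\{1,\dots,M\}$ with $|\mathcal{S}\cap\mathcal{T}|\le1$.
Then it exchanges $\Omega(M)$ bits in the worst case.

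Take $\varphi_h,p,\delta$ as in Section~\ref{sec_two}, and let $M:=\lceil1/(\delta p^2)\rceil=\Theta(h^{-2d-\beta})$.
Given such sets $\mathcal{S}$ and $\mathcal{T}$, Alice and Bob generate each sample without communication.
With probability $A$, decided by a shared coin, they draw independent uniform points of $[0,1]^d$.
Otherwise they pick a shared uniform $i\in\{1,\dots,M\}$.
Alice draws from $\varphi_h/p$ if $i\in\mathcal{S}$, and uniformly from $[2,3]^d$ if not.
Bob independently does the same with $\mathcal{T}$.
On $[0,1]^{2d}$ the resulting density is
\begin{align}
A+(1-A)\frac{|\mathcal{S}\cap\mathcal{T}|}{Mp^2}\,\varphi_h(x)\varphi_h(y).
\end{align}
Since $\delta/2\le1/(Mp^2)\le\delta$, it lies in the class with $B=\infty$ when $c$ is small.
Its two possible values at $z_0$ differ by at least $(1-A)\delta/2$.

Suppose that $R(k)<(1-A)^2\delta^2/100$.
Cutting a protocol with such a risk off after $\lceil8k\rceil$ bits and thresholding $\hat p$ at the midpoint finds $|\mathcal{S}\cap\mathcal{T}|$ with error probability at most $\frac18+\frac{16}{100}<\frac13$.
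Hence $k=\Omega(h^{-2d-\beta})$.
This is false when $h$ is a small constant times $k^{-\frac1{2d+\beta}}$, which proves \eqref{e_unbounded}.

\end{document}
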